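\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\IQ}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathfrak C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\li}{\mathsf{li}}
\newcommand{\ls}{\mathsf{ls}}
\newcommand{\su}{\mathsf{su}}
\newcommand{\lb}{\underline{\dim}_B}
\newcommand{\ub}{\overline{\dim}_B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hyperspaces and finitely invariant functions]{Systems of hyperspaces determined by finitely invariant functions}
\author{Claude}
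\date{Autonomous unpublished manuscript}
\subjclass{57N20; 54B20; 54H05; 28A80}
\keywords{Hyperspace, absorbing system, box dimension, Assouad dimension, packing dimension, $\sigma$-ideal.}

\begin{abstract}
Let $\D$ be a function on the hyperspace $2^X$ whose value does not change when finitely many points are added to a set. We find necessary and sufficient conditions for $\la 2^X,\D\ra$ to be homeomorphic to a given absorbing system. This extends a theorem of Banakh and Mazurenko from additive dimension functions with $G_\delta$ sublevel sets to functions of any descriptive complexity that need not be additive or monotone. As applications we determine the topological types of the lower box, upper box, Assouad and packing dimensions, of meager coanalytic $\sigma$-ideals containing the singletons, and of the hyperspace of convergent sequences in any Peano continuum.
\end{abstract}
\maketitle

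\section{Introduction}

Much of the theory of hyperspaces consists in matching natural families of compacta with the model spaces of infinite-dimensional topology. The basic result is due to Curtis and Schori \cite{CS}: the space $2^X$ of non-empty compact subsets of $X$, with the Vietoris topology, is a copy of the Hilbert cube $Q=[-1,1]^\w$ exactly when $X$ is a non-degenerate Peano continuum. The way in which the covering and cohomological dimensions stratify this cube was described in \cite{DMM} and \cite{DR} for $X=Q$, and by Cauty \cite{C99} for Peano continua.

Banakh and Mazurenko \cite{BM} united these results and their analogue for the Hausdorff dimension in one theorem. They consider a monotone function $\D:2^X\to[0,\infty]$ that is finitely additive and $\w$-additive in a suitable sense, and its sublevel sets $\D_{\le\gamma}(X)=\{K\in2^X:\D(K)\le\gamma\}$. For $\Gamma\subset[0,\infty)$ and $\gamma\in\Gamma$ write $\Gamma_{\ge t}=\Gamma\cap[t,\infty)$, $\Gamma_{>t}=\Gamma\cap(t,\infty)$ and
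$$\gamma^+=\inf\Gamma_{>\gamma},\qquad (\gamma]_\Gamma=\{t:\Gamma_{\ge t}=\Gamma_{\ge\gamma^+}\}.$$
By \cite[Theorem 1]{BM}, the system $\la2^X,\D_{\le\gamma}(X)\ra_{\gamma\in\Gamma}$ is homeomorphic to
\begin{equation}\label{old}
\la Q^\IQ,Q^{\IQ_{\le\gamma}}\times s^{\IQ_{>\gamma}}\ra_{\gamma\in\Gamma},\qquad s=(-1,1)^\w,
\end{equation}
if and only if $X$ is a non-degenerate Peano continuum, the sets $\D_{\le\gamma}(X)$, $\gamma\in\Gamma$, are $G_\delta$, and
\begin{itemize}
\item[(BM)] for each $\gamma\in\Gamma$, every non-empty open subset of $X$ contains a compact set $K$ with $\D(K)\in(\gamma]_\Gamma$.
\end{itemize}

Of the five standard fractal dimensions this identifies only the Hausdorff dimension. The lower box dimension is not additive. For the upper box, Assouad and packing dimensions the sublevel sets fail to be $G_\delta$ already when $X=[0,1]$. Later papers, such as \cite{KS} and \cite{BKO}, identify a number of individual families of higher complexity. We shall remove both restrictions at once and keep a single axiom.

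\begin{definition}
A function $\D:2^X\to L$ with values in a set $L$ is \emph{finitely invariant} if $\D(K\cup F)=\D(K)$ for all $K\in2^X$ and all finite $F\subset X$.
\end{definition}

A \emph{system} is a pair $\la C,u\ra$, where $C$ is a space and $u:C\to L$ is an arbitrary function. Systems $\la C,u\ra$ and $\la C',v\ra$ are \emph{homeomorphic}, written $u\cong v$, if $u=v\circ h$ for some homeomorphism $h:C\to C'$. An indexed family $\la C_\gamma\ra_{\gamma\in\Gamma}$ of subsets of $C$ is identified with the function $c\mapsto\{\gamma:c\in C_\gamma\}$, so the systems of \cite{BM} are included. As a model we allow any \emph{$(\CC,\ell)$-absorbing} system on $Q$. This is a strongly universal member of a class $\CC$ that takes the value $\ell$ outside a $\sigma Z$-set (see Section~\ref{s:abs}).

\begin{theorem}\label{main}
Let $\la Q,\mu\ra$ be a $(\CC,\ell)$-absorbing system, $X$ a topological space, and $\D:2^X\to L$ a finitely invariant function. Then $\D\cong\mu$ if and only if
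\begin{enumerate}
\item $X$ is a non-degenerate Peano continuum,
\item $\la2^X,\D\ra\in\CC$ and $\D=\ell$ outside a $\sigma Z$-set, and
\item for every non-empty open $U\subset X$ there is an embedding $\varphi:Q\to2^U$ such that $\D\circ\varphi=\mu$ and at least one of the sets $\varphi(q)$ is finite.
\end{enumerate}
\end{theorem}

For real-valued functions the criterion can be made concrete. Fix $b\in(0,\infty]$ and $\Gamma\subset[0,b)$, and put $\inf\emptyset=b$. The family of sublevel sets of $u:C\to[0,b]$ indexed by $\Gamma$ corresponds to the function
$$u_\Gamma(c)=\{\gamma\in\Gamma:u(c)\le\gamma\}.$$
For $\Gamma=[0,b)$ the relations $u_\Gamma\cong v_\Gamma$ and $u\cong v$ are equivalent. We use three model functions:
$$\li(x)=\liminf_n x_n,\qquad \ls(x)=\limsup_n x_n,\qquad \su(x)=\sup_{\sigma\in\w^\w}\liminf_n x_{\sigma|n}.$$
The first two are defined on $[0,b]^\w$. The third, a form of the Suslin operation, is defined on $[0,b]^{\w^{<\w}}$. For $b=\infty$ the system $\li_\Gamma$ is homeomorphic to \eqref{old}.

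\begin{definition}
A \emph{weak dimension function} is a finitely invariant function $\D:2^X\to[0,b]$ that is monotone under inclusion and vanishes on finite sets. A \emph{$\Gamma$-scale} for $\D$ is an increasing family $\la K_r\ra_{r\in R}$ of compact sets with a common point $p$, indexed by a countable dense set $R\subset(0,b)$, such that
$$\D(K_r\cap V)\le\gamma\iff r\le\gamma$$
for all $r\in R$, all $\gamma\in\Gamma$ and all closed neighborhoods $V$ of $p$.
\end{definition}

\begin{theorem}\label{t:li}
Let $\D:2^X\to[0,b]$ be a weak dimension function on a non-degenerate Peano continuum. If the sets $\D_{\le\gamma}(X)$, $\gamma\in\Gamma$, are $G_\delta$ and every non-empty open set contains a $\Gamma$-scale, then $\D_\Gamma\cong\li_\Gamma$.
\end{theorem}

The theorem of Banakh and Mazurenko follows, and no form of $\w$-additivity is needed for it.

\begin{corollary}\label{c:BM}
Let $\D:2^X\to[0,\infty]$ be a weak dimension function such that $\D(A\cup B)=\max\{\D(A),\D(B)\}$ for disjoint $A,B$. Then $\D_\Gamma$ is homeomorphic to \eqref{old} if and only if $X$ is a non-degenerate Peano continuum, the sets $\D_{\le\gamma}(X)$, $\gamma\in\Gamma$, are $G_\delta$, and \textup{(BM)} holds.
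\end{corollary}

Without additivity, (BM) is no longer sufficient (Example~\ref{ex1}). The next two theorems concern functions outside the $G_\delta$ class. A \emph{convergent sequence} means a compact set with exactly one accumulation point.

\begin{theorem}\label{t:ls}
Let $\D:2^X\to[0,b]$ be a weak dimension function such that
\begin{itemize}
\item[(a)] $\D(A\cup B)=\max\{\D(A),\D(B)\}$ for all $A,B\in2^X$;
\item[(b)] each convergent sequence $S$ has compact subsets of all dimensions $t\in(0,\D(S))$;
\item[(c)] each non-empty open set contains a point $p$ and disjoint non-empty open sets $W_n$ converging to $p$ such that $\D(\{p\}\cup\{w_n:n\in\w\})=0$ whenever $w_n\in W_n$.
\end{itemize}
Then $\D\cong\ls$ if and only if $X$ is a non-degenerate Peano continuum, all sets $\{\D<t\}$ are $\sigma$-compact, and $\D(\overline U)=b$ for every non-empty open $U\subset X$.
\end{theorem}

We call $\D$ \emph{countably stable} if $\D(K)=\sup_n\D(K_n)$ whenever a compact set $K$ is the union of compact sets $K_n$, $n\in\w$.

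\begin{theorem}\label{t:su}
Let $\D:2^X\to[0,b]$ be a countably stable weak dimension function on a non-degenerate Peano continuum. Suppose that for every $\gamma\in\Gamma$
\begin{enumerate}
\item $\D_{\le\gamma}(X)$ is coanalytic and meager in $2^X$, and
\item for each $t\in(\gamma,b)$, every non-empty open set contains a set $K\in2^X$ such that $\D(K)\le\inf\Gamma_{\ge t}$ and $\D_{\le\gamma}(X)\cap2^K$ is meager in $2^K$.
\end{enumerate}
Then $\D_\Gamma\cong\su_\Gamma$.
\end{theorem}

The conditions in Theorems~\ref{t:li} and~\ref{t:su} are only claimed to be sufficient. For a single $\sigma$-ideal, however, Theorem~\ref{t:su} becomes a characterization. Let $\mathcal H$ be the Hurewicz set of countable compacta in $[0,1]$, whose topology was determined by Cauty \cite{C91}.

\begin{corollary}\label{c:ideal}
Let $\mathcal I\subset2^X$ be a $\sigma$-ideal of compact sets containing all singletons. The pair $(2^X,\mathcal I)$ is homeomorphic to $(2^{[0,1]},\mathcal H)$ if and only if $X$ is a non-degenerate Peano continuum and $\mathcal I$ is coanalytic and meager.
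\end{corollary}

The ideal of countable compacta in a Peano continuum was treated in \cite{BKO}. We now return to the fractal dimensions.

\begin{theorem}\label{t:frac}
Let $X$ be a metric space, $b\in(0,\infty]$, and let $(\D,\mu)$ be one of the pairs
$$(\lb,\li),\qquad(\ub,\ls),\qquad(\dim_A,\ls),\qquad(\dim_P,\su),$$
where $b<\infty$ in the case of the Assouad dimension $\dim_A$. Then $\D\cong\mu$ if and only if $X$ is a non-degenerate Peano continuum and $\D(\overline U)=b$ for every non-empty open $U\subset X$.
\end{theorem}

The same statement for $(\dim_H,\li)$ follows from \cite[Theorem 3]{BM}. In particular, the four functions $\dim_H$, $\lb$, $n-\ub$ and $n-\dim_A$ are carried to one another by homeomorphisms of the hyperspace of $[0,1]^n$.

Our last application is neither monotone nor additive. Let $\mathcal A_n(X)$ consist of the infinite compacta in $X$ with at most $n$ accumulation points, and let $\hat c_0=\{x\in[0,1]^\w:x_i\to0\}$.

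\begin{theorem}\label{t:An}
For every non-degenerate Peano continuum $X$ and every $n\ge1$, the pair $(2^X,\mathcal A_n(X))$ is homeomorphic to $([0,1]^\w,\hat c_0)$.
\end{theorem}

Banakh, Krupski and Omiljanowski identified $\mathcal A_n(X)$ for the interval and the circle, and pointed out an obstacle to their proof for other Peano continua \cite[Remark 9.6 and Section 11]{BKO}.

\section{Absorbing systems and their uniqueness}\label{s:abs}

Here we fix terminology and recall the facts we need; see \cite{vM} for background. Spaces are henceforth separable and metrizable. \emph{Maps} are continuous, whereas \emph{functions} need not be. The distance to the empty set is $\infty$.

A subset $A$ of a Hilbert cube $H$ is \emph{homotopy dense} if some homotopy $h_t:H\to H$ with $h_0=\mathrm{id}$ has $h_t(H)\subset A$ for $t>0$. A \emph{$Z$-set} is a closed set with homotopy dense complement, and a \emph{$\sigma Z$-set} is a countable union of $Z$-sets. Compact subsets of $\sigma Z$-sets are $Z$-sets. A \emph{$Z$-embedding} is an embedding onto a $Z$-set.

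A map $f:C\to C'$ \emph{reduces} $\la C,u\ra$ to $\la C',v\ra$ if $v\circ f=u$. The letter $\CC$ denotes a class of $L$-valued systems on compact spaces that is closed under homeomorphisms and under restriction to closed subsets.

\begin{definition}
A system $\la H,\mu\ra$ on a Hilbert cube is \emph{strongly $\CC$-universal} if the following holds. Let $\la C,u\ra\in\CC$, let $B\subset C$ be closed, and let $f:C\to H$ be a map such that $f|B$ is a $Z$-embedding and $\mu\circ f=u$ on $B$. Then $f$ can be approximated arbitrarily well by $Z$-embeddings $g$ with $g|B=f|B$ and $\mu\circ g=u$. The system is \emph{$(\CC,\ell)$-absorbing} if, in addition, it belongs to $\CC$ and $\mu=\ell$ outside a $\sigma Z$-set.
\end{definition}

\begin{theorem}\label{uniq}
Any two $(\CC,\ell)$-absorbing systems are homeomorphic.
\end{theorem}

This is the standard uniqueness theorem (\cite{DMM}; for arbitrary classes see \cite[Theorem 5]{BM}), applied to the family of fibers $\mu^{-1}(l)$, $l\ne\ell$.

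We shall always verify strong universality as follows. Put $M=C\setminus B$. Since $f(B)$ is a $Z$-set, a small change of $f$ on $M$ gives $f(M)\cap f(B)=\emptyset$. For $\e>0$ let
\begin{equation}\label{delta}
\delta(c)=\min\{\e,\dist(f(c),f(B))\}.
\end{equation}
It suffices to find an injective map $g$ of $M$ into a $\sigma Z$-set such that
\begin{equation}\label{goal}
\mu(g(c))=u(c)\quad\text{and}\quad\dist(g(c),f(c))\le\delta(c)/2\qquad(c\in M).
\end{equation}
Indeed, $g\cup f|B$ is then continuous and injective, and its image is a compact subset of a $\sigma Z$-set.

\section{Three model absorbing systems}\label{s:model}

Theorems~\ref{t:li}--\ref{t:su} and Corollary~\ref{c:BM} involve only the order of $[0,b]$. So we assume $b=1$ until Section~\ref{s:mean}, unless stated otherwise. We also assume $\Gamma\ne\emptyset$, the other case being the Curtis--Schori theorem. As in \cite{BM}, fix a countable set $\Delta\subset\Gamma$ that meets $[\gamma,\gamma+\e)$ for all $\gamma\in\Gamma$ and $\e>0$. Then
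\begin{equation}\label{plus}
\text{if $\gamma\in\Gamma$ and $\gamma<t$, there is $d\in\Delta\cap[\gamma,t)$ with $d^+>\gamma$.}
\end{equation}
Indeed, take $d=\gamma$ if $\gamma<\gamma^+$, and any $d\in\Delta\cap(\gamma,t)$ otherwise.

The sets $\{\li>t\}$ and $\{\ls<t\}$ are $\sigma$-compact, and the sets $\{\su>t\}$ are analytic. The next two lemmas show that the models are universal for these properties. In both, $C$ is compact and $u:C\to[0,1]$ is a function.

\begin{lemma}\label{l:li}
If $\{u>\gamma\}$ is $\sigma$-compact for all $\gamma\in\Gamma$, then some map $e:C\to[0,1]^\w$ reduces $u_\Gamma$ to $\li_\Gamma$. It can be chosen so that $u(c)\le d\in\Delta$ implies $e_n(c)\le d$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Choose $d_k\in\Delta$, with each value occurring infinitely often, and compact sets $Z_k$ such that $\{u>d\}=\bigcup_{d_k=d}Z_k$ for $d\in\Delta$. The open set
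$$G_k=C\setminus\bigcup\{Z_j:j\le k,\ d_j\ge d_k\}$$
contains $\{u\le d_k\}$. A locally finite cover of $G_k$ yields maps $e_{k,i}:C\to[d_k,1]$, $i\in\w$, equal to $1$ off $G_k$, such that at each point of $G_k$ one of them equals $d_k$ and all but finitely many equal $1$. Enumerate all the $e_{k,i}$ as $\la e_n\ra_{n\in\w}$.

The last assertion of the lemma is clear, and it shows that $u(c)\le\gamma\in\Gamma$ implies $\li(e(c))\le\gamma$. Let $u(c)>\gamma$, and take $d$ from \eqref{plus} with $t=u(c)$. Then $c\in Z_j$ for some $j$ with $d_j=d$. For $k\ge j$, the relation $c\in G_k$ forces $d_k>d$. Hence $\li(e(c))\ge d^+>\gamma$.
\end{proof}

Applying the lemma to $1-u$ with $\Gamma=[0,1)$, we see that $u$ reduces to $\ls$ whenever all sets $\{u<t\}$ are $\sigma$-compact.

\begin{lemma}\label{l:su}
If $\{u>\gamma\}$ is analytic for all $\gamma\in\Gamma$, then $u_\Gamma$ reduces to $\su_\Gamma$.
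\end{lemma}

\begin{proof}
List as $d_k$ those $d\in\Delta$ for which $\{u>d\}\neq\emptyset$, and take surjective maps $\pi_k:\w^\w\to\{u>d_k\}$. For $\tau\in\w^{<\w}$ let $[\tau]\subset\w^\w$ be the set of its extensions, and put
$$e_{k^\frown\tau}(c)=d_k^+\max\{0,\,1-|\tau|\dist(c,\pi_k([\tau]))\}.$$
Let the remaining coordinates of $e$ be $0$. Along a branch $k^\frown\sigma$ the coordinates of $e(c)$ equal $d_k^+$ if $c=\pi_k(\sigma)$, and are eventually $0$ otherwise. Thus $\su(e(c))=\sup(\{0\}\cup\{d^+:d\in\Delta,\ d<u(c)\})$. By \eqref{plus}, this number exceeds $\gamma\in\Gamma$ exactly when $u(c)$ does.
\end{proof}

\begin{theorem}\label{t:model}
Let $\mu$ be $\li_\Gamma$, $\ls_\Gamma$ or $\su_\Gamma$, and let $\CC(\mu)$ be the class of compact systems that reduce to $\mu$. Then $\mu$ is $(\CC(\mu),\ell)$-absorbing, where $\ell=\Gamma$ in the first case and $\ell=\emptyset$ in the other two.
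\end{theorem}

\begin{proof}
We have $\li=0$ outside the $Z$-sets $\{x:x_n\ge1/m\text{ for all }n\ge m\}$. Symmetrically, $\ls=1$ outside a $\sigma Z$-set. Also $\su=1$ outside the $Z$-sets $\{x:x_{\tau^\frown k}\le1-1/m\text{ for all }k\}$, where $\tau\in\w^{<\w}$ and $m\ge1$.

Let $e$ reduce a compact system $\la C,u\ra$ to $\mu$. Choose maps $z_n:C\to[0,2^{-n}]$ such that infinitely many of them vanish identically and any two points are separated by infinitely many of them. For $\li$, interleave the coordinates of $e$ with the maps $1-z_n$. For $\ls$, interleave them with the $z_n$. For $\su$, replace the coordinates indexed by sequences of length one by the $z_n$. Then $e$ is still a reduction, the images of distinct points differ in infinitely many coordinates, and each $e(c)$ has infinitely many coordinates in $\{0,1\}$.

Index the coordinates by $\w$ and use the metric $\max_n2^{-n}|x_n-y_n|$. Given $f$ and $\delta$ as in \eqref{delta}, put
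$$g_n=(1-t_n)f_n+t_ne_n,\qquad t_n=\min\{1,2^{n-1}\delta\}.$$
For $c\in M$ the points $g(c)$ and $e(c)$ differ in finitely many coordinates, so $\mu(g(c))=u(c)$. Thus $g$ satisfies \eqref{goal} and maps $M$ injectively into the $\sigma Z$-set $[0,1]^\w\setminus(0,1)^\w$.
\end{proof}

The system \eqref{old} is $m_\Gamma$, where $m(x)=\sup(\{0\}\cup\{q\in\IQ:x_q\notin s\})$. By \cite[Theorem 6]{BM} with the index set $[0,\infty)$, the function $m$ is absorbing, with $\ell=0$, for the class of $[0,\infty]$-valued functions whose sets $\{u>t\}$ are $\sigma$-compact. So is $\li$ for $b=\infty$. Hence $m\cong\li$, and $m_\Gamma\cong\li_\Gamma$ for every $\Gamma$.

\section{Strong universality without additivity}\label{s:su}

In this section and the next two, $X$ is a non-degenerate Peano continuum with a convex metric $\rho\le1$ \cite{Bing}, and $\rho_H$ is the Hausdorff metric. Open balls $O(x,r)$ are connected, and any two points are joined by a geodesic. The finite sets are homotopy dense in $2^X$ \cite{CN}. So are the closures of open sets, by the homotopy that sends $K$ to its closed $t$-neighborhood. Consequently,
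\begin{itemize}
\item[(Z)] a $\sigma$-compact subset of $2^X$ is a $\sigma Z$-set if it contains no finite set, or if it contains no closure of an open set.
\end{itemize}

\begin{lemma}\label{l:ext}
Let $O\subset X$ be non-empty, open and connected, $\Z$ a $Z$-set in $2^X$, and $E$ a closed subset of a space $Y$. Every map $E\to2^O$ extends to a map $Y\to2^O$ whose values off $E$ are finite sets outside $\Z$.
\end{lemma}

\begin{proof}
The open subspace $2^O$ of $2^X$ is an absolute retract \cite{Cu}, so there is an extension to $Y$. Push it first into the complement of $\Z$ and then into the finite sets. In both homotopies use a time parameter that vanishes exactly on $E$ and is so small that the values off $E$ end in the open set $2^O\setminus\Z$.
\end{proof}

The next theorem is the core of the paper. Its proof builds on Cauty's method \cite{C99} of planting test sets in small disjoint open sets; see \cite[Theorem 7]{BM} and \cite[\S3.2]{KS}. In that method several test sets are present at once, which is why additivity is required. Here at most one of them is infinite at any point of the domain, and injectivity is obtained by adding finitely many points.

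\begin{theorem}\label{t:core}
Let $\D:2^X\to L$ be finitely invariant, and suppose that
\begin{itemize}
\item[$(*)$] for every non-empty open $U\subset X$, every $\la C,u\ra\in\CC$ and every closed $B\subset C$ there is a map $\varphi:C\to2^U$ that has finite values on $B$, is injective on $C\setminus B$, and satisfies $\D\circ\varphi=u$ on $C\setminus B$.
\end{itemize}
Then $\la2^X,\D\ra$ is strongly $\CC$-universal.
\end{theorem}

\begin{proof}
Let $\la C,u\ra$, $B$, $M$, $f$ and $\delta$ be as in Section~\ref{s:abs}. We construct $g:M\to2^X$ satisfying \eqref{goal} for $\D$.

\smallskip
1. \emph{A cover of $M$.} Choose a countable locally finite family of compact sets $V_i\subset M$ whose interiors cover $M$, and finite sets $F_i\subset X$, such that
$$\rho_H(F_i,f(c))<\delta(c)/8\qquad(c\in V_i).$$
Since $X$ has no isolated points, we may take the $F_i$ pairwise disjoint. Choose non-empty compact sets $C_i$ covering $M$ and maps $\kappa_i,\lambda_i:M\to[0,1]$ supported in $V_i$, with $\kappa_i=1$ on $C_i$ and $\lambda_i=1$ on $\supp\kappa_i$. The sets $P_i=C_i\setminus\bigcup_{j<i}C_j$ partition $M$.

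Write $c\approx c'$ if $\frac13\le\delta(c')/\delta(c)\le3$. Call $i$ and $j$ \emph{neighbors} if $c\approx c'$ for some $c\in V_i$ and $c'\in V_j$. The set $M_i=\{c\in M:\delta(c)\ge\frac13\min_{V_i}\delta\}$ is compact, so each index has finitely many neighbors. Pick $x_i\in F_i$ and open balls $U_i$ centered at $x_i$, of radius less than $\frac18\min_{V_i}\delta$, such that $U_i\cap U_j=\emptyset$ for distinct neighbors $i,j$.

\smallskip
2. \emph{A finite approximation of $f$.} For each triple $\tau=(l,j,y)$ with $y\in F_j$, let $\alpha_\tau:[0,1]\to X$ be a geodesic to $y$ from a nearest point of $F_l$. Put
$$t_\tau=\kappa_l\lambda_j,\qquad y_\tau=\alpha_\tau\circ t_\tau,\qquad T(c)=\{y_\tau(c):t_\tau(c)>0\}.$$
On a compact subset of $M$ only finitely many $t_\tau$ are not identically zero. If $\lambda_j(c)=1$, then $F_j\subset T(c)$, because $\kappa_l(c)=1$ for some $l$. If $c\in\supp t_\tau$ and $t_\tau(c)=0$, then $\lambda_l(c)=1$ and hence $y_\tau(c)\in F_l\subset T(c)$. It follows that $T$ is continuous.

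When $t_\tau(c)>0$, the geodesic $\alpha_\tau$ is shorter than $\delta(c)/4$. Also $T(c)\supset F_i$ for $c\in C_i$. Therefore $\rho_H(T(c),f(c))\le\frac38\delta(c)$.

\smallskip
3. \emph{The set placed in $U_i$.} Fix $i$, and let $N$ be an integer bounding $|T(c)|$ on $M_i$. Take disjoint non-empty open sets $W,W'\subset U_i$. By $(*)$ there is a map $\varphi_i:C_i\to2^W$ that has finite values on the closed set $C_i\setminus P_i$, is injective on $P_i$, and satisfies $\D\circ\varphi_i=u$ on $P_i$. Let $a_1,\dots,a_k:C_i\to[0,1]$ list the maps
\begin{equation}\label{data}
c\mapsto t_\tau(c)\quad\text{and}\quad c\mapsto\rho(y_\tau(c),\varphi_i(c))
\end{equation}
for all $\tau$ such that $t_\tau$ is not identically zero on $C_i$.

We record each of these numbers $2N+1$ times. Choose embeddings $\beta_{r,n}:[0,1]\to W'$, where $1\le r\le k$ and $0\le n\le2N$, with pairwise disjoint images. Let $J$ be the union of these arcs, and put
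$$g_i(c)=\varphi_i(c)\cup\{\beta_{r,n}(a_r(c)):1\le r\le k,\ 0\le n\le2N\}\qquad(c\in C_i).$$
The family
$$\Z_i=\{K\in2^X:K\cap J\ne\emptyset,\ |K\cap W'|\le k(2N+1)+N\}$$
is closed and its members have isolated points, so it is a $Z$-set by (Z). Set $g_i=\{x_i\}$ on $\kappa_i^{-1}(0)$. By Lemma~\ref{l:ext}, extend $g_i$ to a map $M\to2^{U_i}$ whose values off $C_i\cup\kappa_i^{-1}(0)$ are finite and lie outside $\Z_i$.

\smallskip
4. \emph{The map $g$.} Put
$$g(c)=T(c)\cup\bigcup\{g_i(c):\kappa_i(c)>0\}.$$
If $c\in\supp\kappa_i$ and $\kappa_i(c)=0$, then $g_i(c)=\{x_i\}\subset T(c)$. So $g$ is continuous. The choice of the $U_i$ gives $\rho_H(g(c),f(c))\le\delta(c)/2$.

Let $c\in P_i$. For $j\ne i$ we have $c\notin C_j$ or $c\in C_j\setminus P_j$, and in both cases $g_j(c)$ is finite. Thus $g(c)$ is the union of $\varphi_i(c)$ and a finite set, whence $\D(g(c))=u(c)$. Moreover $g(c)\cap U_i=g_i(c)\cup(T(c)\cap U_i)$, so $g(c)\in\Z_i$. Hence $g(M)$ lies in a $\sigma Z$-set.

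\smallskip
5. \emph{Injectivity.} Suppose that $g(c)=g(c')=K$. Then
$$|\delta(c)-\delta(c')|\le\rho_H(f(c),f(c'))\le\tfrac12(\delta(c)+\delta(c')),$$
so $c\approx c'$. Let $i$ be the least index for which $C_i$ contains one of the two points, say $c$, and use the notation of step 3. Both $T(c)$ and $T(c')$ have at most $N$ points. Every $j\ne i$ with $\kappa_j(c)>0$ or $\kappa_j(c')>0$ is a neighbor of $i$, so it contributes nothing to $K\cap U_i$.

The set $K$ has more than $N$ points in $J$. Hence $\kappa_i(c')>0$ and $g_i(c')$ meets $J$. As $g_i(c')\subset K\in\Z_i$, we get $g_i(c')\in\Z_i$, and so $c'\in C_i$. Thus $c,c'\in P_i$.

For each $r$, one of the $2N+1$ arcs $\beta_{r,n}([0,1])$ misses $T(c)\cup T(c')$. The only point of $K$ on this arc is $\beta_{r,n}(a_r(c))=\beta_{r,n}(a_r(c'))$. So all the maps \eqref{data} agree at $c$ and $c'$. The maps of the first kind show that $T(c)=T(c')$. Those of the second kind show that $\varphi_i(c)$ and $\varphi_i(c')$ contain the same points of $T(c)$. Outside $T(c)$ both sets coincide with $K\cap W$. Hence $\varphi_i(c)=\varphi_i(c')$, and $c=c'$.
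\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\D\cong\mu$. Condition (1) follows from \cite{CS}, and (2) is clear. For (3), take $x\in U$ and $q_0\in Q$, and apply the strong universality of $\D$ to the system $\la Q,\mu\ra$, the constant map with value $\{x\}$, and $B=\{q_0\}$.

Conversely, by Theorems~\ref{uniq} and~\ref{t:core} it is enough to derive $(*)$ from (3). Let $\varphi$ be as in (3), with $\varphi(q_0)$ finite. Given $\la C,u\ra\in\CC$ and a closed $B\subset C$, put $C_{-1}=\emptyset$ and $C_n=\{c:\dist(c,B)\ge2^{-n}\}$. Starting with $h_{-1}\equiv q_0$, we define maps $h_n:C\to Q$ equal to $q_0$ on $B$. The strong universality of $\mu$ gives a $Z$-embedding of $C_n$ that reduces $u|C_n$ to $\mu$, agrees with $h_{n-1}$ on $C_{n-1}$, and is $2^{-n}$-close to $h_{n-1}|C_n$. As $Q$ is convex, it extends to a map $h_n$ that is $2^{-n}$-close to $h_{n-1}$ and equals $q_0$ on $B$. Then $\varphi\circ\lim_nh_n$ is as required in $(*)$.
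\end{proof}

In the applications we obtain $(*)$ from a sequence of small pieces. By \emph{blocks} in $U$ for a compact system $\la C,u\ra$ we mean the following data: points $p,p'\in U$, possibly equal; maps $\psi_n:C\to2^X$ converging uniformly to $\{p\}$; and disjoint arcs $J_n$ that converge to $p'$ and miss $p$, $p'$ and all the sets $\psi_k(c)$. We require that the compact sets
$$\Psi_m(c,z)=\{p,p'\}\cup\bigcup_{n\ge m}\bigl(\psi_n(c)\cup\{z_n\}\bigr)$$
satisfy $\D(\Psi_m(c,z))=u(c)$ for all $m\in\w$, $c\in C$ and $z\in\prod_nJ_n$.

\begin{lemma}\label{l:blocks}
Let $\D$ be finitely invariant. If every system in $\CC$ has blocks in every non-empty open set, then $\la2^X,\D\ra$ is strongly $\CC$-universal.
\end{lemma}

\begin{proof}
We check $(*)$. Take open balls $O_n$ and $O_n'$ centered at $p$ and $p'$, with radii tending to $0$, such that $\psi_n(C)\subset2^{O_n}$ and $J_n\subset O'_n$. After discarding finitely many indices, they lie in $U$. Choose maps $\zeta_n:C\to J_n$ such that any two points are separated by infinitely many of them. Let $C_n=\{c:\dist(c,B)\ge2^{-n}\}$.

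Lemma~\ref{l:ext} gives maps $\psi_n':C\to2^{O_n}$ and $\zeta'_n:C\to2^{O'_n}$ that equal $\psi_n$ and $\{\zeta_n\}$ on $C_n$, equal $\{p\}$ and $\{p'\}$ on $B$, and have finite values elsewhere. The map $\varphi=\{p,p'\}\cup\bigcup_n(\psi'_n\cup\zeta'_n)$ is continuous and equals $\{p,p'\}$ on $B$. For $c\notin B$, the set $\varphi(c)$ is the union of a finite set and some $\Psi_m(c,\la\zeta_n(c)\ra)$. Hence $\D(\varphi(c))=u(c)$, and $\varphi(c)\cap J_n=\{\zeta_n(c)\}$ for all large $n$. The latter shows that $\varphi$ is injective off $B$.
\end{proof}

\section{Systems modeled on the lower and upper limits}

Suppose that $\D$ is a weak dimension function whose sets $\D_{\le\gamma}(X)$, $\gamma\in\Gamma$, are $G_\delta$. For the next two proofs fix $d_j\in\Delta$ and compact sets $\Z_j\subset2^X$, $j\in\w$, such that $\{\D>d\}=\bigcup_{d_j=d}\Z_j$ for $d\in\Delta$. For $\gamma\in\Gamma$ we then have
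\begin{equation}\label{avoid}
\D(K)\le\gamma\iff K\notin\Z_j\text{ for all $j$ with }d_j\ge\gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:li}]
By Lemma~\ref{l:li}, $\D_\Gamma$ reduces to $\li_\Gamma$. It takes the value $\Gamma$ off $\bigcup_j\Z_j$, which is a $\sigma Z$-set by (Z). In view of Theorems~\ref{uniq} and~\ref{t:model} and Lemma~\ref{l:blocks}, it remains to construct blocks in a given open set $U$ for a system $\la C,u_\Gamma\ra$ whose sets $\{u>\gamma\}$ are $\sigma$-compact.

Take $e$ from Lemma~\ref{l:li}. Choose disjoint non-empty open sets $W,W'\subset U$, a $\Gamma$-scale $\la K_r\ra_{r\in R}$ in $W$ with common point $p$, and a point $p'\in W'$. Let $\la r_n\ra$ list each element of $R$ infinitely often, and consider the closed sets
$$E_n=\{c\in C:e_k(c)\ge r_n\text{ for all }k\ge n\}.$$
Start with $\e_0>0$ such that $O(p,\e_0)\subset W$ and $O(p',\e_0)\subset W'$. Given $\e_n$, use Lemma~\ref{l:ext} to find a map $\psi_n:C\to2^{O(p,\e_n)}$ that equals $K_{r_n}\cap\overline{O(p,\e_n/2)}$ on $E_n$ and has finite values off $E_n$. Choose an arc $J_n\subset O(p',\e_n)\setminus\{p'\}$ disjoint from the earlier arcs. For $m\le n$ put
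$$\Psi_{m,n}(c,z)=\{p,p'\}\cup\bigcup_{m\le k\le n}\bigl(\psi_k(c)\cup\{z_k\}\bigr),\qquad z_k\in J_k.$$

Suppose that $e_n(c)\le d_j$. Then $r_k\le d_j$ for every $k\le n$ with $c\in E_k$. So $\Psi_{m,n}(c,z)$ is finite or lies in the union of a finite set and one $K_r$ with $r\le d_j$. In either case it is not in $\Z_j$. By compactness we can choose a positive $\e_{n+1}<\e_n/2$ such that
$$\dist(\Psi_{m,n}(c,z),\Z_j)>\e_{n+1}\quad\text{whenever $m,j\le n$ and $e_n(c)\le d_j$.}$$
This completes the induction. Note that $\rho_H(\Psi_m(c,z),\Psi_{m,n}(c,z))\le\e_{n+1}$.

Let $\gamma\in\Gamma$. If $u(c)\le\gamma\le d_j$, then $e_n(c)\le d_j$ for some $n\ge m,j$, and so $\Psi_m(c,z)\notin\Z_j$. By \eqref{avoid}, $u(c)\le\gamma$ implies $\D(\Psi_m(c,z))\le\gamma$. If $u(c)>\gamma$, pick $r\in R$ with $\gamma<r<\li(e(c))$. Then $c\in E_n$ for some $n\ge m$ with $r_n=r$, and $\D(\Psi_m(c,z))\ge\D(\psi_n(c))>\gamma$.
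\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:BM}]
The conditions are necessary; for (BM), observe that $\li$ takes the value $\gamma^+$ on a dense set. For sufficiency we build a $\Gamma$-scale in a given open set $U$.

If $\gamma\in\Gamma$ and $t>\gamma$, then every non-empty open set contains a compact set $A$ with $\gamma<\D(A)\le\inf\Gamma_{\ge t}$. When $\gamma<\gamma^+$, this follows from (BM) for $\gamma$. Otherwise it follows from (BM) for $\gamma''$, where $\gamma',\gamma''\in\Gamma$ and $\gamma<\gamma'<\gamma''<t$.

Let $R=\IQ\cap(0,1)$, and list as $(\gamma_n,t_n)$, each infinitely often, the pairs in $\Delta\times R$ with $\gamma_n<t_n$. Fix a ball $O(p,\e_0)\subset U$. Inductively choose disjoint compact sets $A_n\subset O(p,\e_n)\setminus\{p\}$ with $\gamma_n<\D(A_n)\le\inf\Gamma_{\ge t_n}$. At each step take $\e_{n+1}<\e_n/2$ smaller than every positive number of the form
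$$\dist\Bigl(\{p\}\cup\bigcup_{k\in I}A_k,\ \Z_j\Bigr),\qquad I\subset\{0,\dots,n\},\quad j\le n.$$
Put $K_r=\{p\}\cup\bigcup_{t_n\le r}A_n$. If $r\le d_j$, the finite subunions of $K_r$ have dimension at most $d_j$ by additivity, and the choice of $\e_{j+1}$ gives $K_r\notin\Z_j$. By \eqref{avoid}, $r\le\gamma\in\Gamma$ implies $\D(K_r)\le\gamma$. If $r>\gamma$, there are infinitely many $n$ with $\gamma_n\ge\gamma$ and $t_n=r$. Hence $\D(K_r\cap V)>\gamma$ for every closed neighborhood $V$ of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ls}]
Necessity is clear, since $\ls=1$ on a dense set. Conversely, $\D$ reduces to $\ls$ by Lemma~\ref{l:li}, and $\{\D<1\}$ is a $\sigma Z$-set by (Z). We construct blocks in $U$ for a system $\la C,u\ra$ with $u=\ls\circ e$.

Write $\{\D<t\}$ as an increasing union of compact sets $\Z_{t,k}$, $k\in\w$. By monotonicity we may assume that these are hereditary, that is, closed under passing to non-empty compact subsets. Take $p=p'$ and $W_n\subset U$ from (c), and shrink the $W_n$ so that they are connected and miss $p$. Each $W_n$ contains a compact set of dimension $1$, and hence a finite set $F_n\notin\Z_{1,n}$. So the convergent sequence $K_1=\{p\}\cup\bigcup_nF_n$ has dimension $1$. Put $K_0=\{p\}$. By (a) and (b), if $K_0\subset A\subset A'\subset K_1$ and $\D(A)<t<\D(A')$, then some compact set between $A$ and $A'$ has dimension $t$. Induction along an enumeration $r_0,r_1,\dots$ of $R=\IQ\cap(0,1)$ now gives an increasing family of sets $K_0\subset K_r\subset K_1$ with $\D(K_r)=r$ for $r\in R$.

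Let $R_k=\{r_0,\dots,r_k\}$. Every tail of $K_r$ has dimension $r$, and $\Z_{r,k}$ is closed. So there are non-empty finite intervals of integers $I_0<I_1<\cdots$, separated by gaps, such that
$$\{p\}\cup\bigcup_{n\in I_k}(K_r\cap W_n)\notin\Z_{r,k}\qquad(r\in R_k).$$
Let $J_k$ be an arc in $W_{1+\max I_k}$.

For $n\in I_k$ fix $w_n\in W_n$ and define a path $\pi_n:[0,1]\to2^{W_n}$ as follows. At $r\in R_k$ it equals $\{w_n\}\cup(K_r\cap W_n)$. It is constant before the least and after the greatest element of $R_k$. Between consecutive elements of $R_k$ the new points are added one at a time, each traveling from $w_n$ along a path in $W_n$. Thus for $r\in R_k$ we have $\pi_n(t)\supset K_r\cap W_n$ if $t\ge r$, and $|\pi_n(t)\setminus K_r|\le2$ if $t\le r$. Put
$$\psi_k(c)=\bigcup_{n\in I_k}\pi_n(e_k(c)).$$

Let $r\in R$. If $r>u(c)$, then $\Psi_m(c,z)$ is covered by $K_r$, a finite set, and two sequences of the kind described in (c). Its dimension is therefore at most $r$. If $r<u(c)$, then $e_k(c)\ge r$ for infinitely many $k$. For all large such $k$, heredity gives $\Psi_m(c,z)\notin\Z_{r,k}$, so the dimension is at least $r$. Hence $\D(\Psi_m(c,z))=u(c)$.
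\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:An}]
The pair $([0,1]^\w,\hat c_0)$ is the system $\ls_{\{0\}}$. Membership in $\mathcal A_n(X)$ is finitely invariant. This family is $F_{\sigma\delta}$ \cite[Theorem 2.1]{BKO}, so it reduces to $\hat c_0$ \cite{DMM}. It lies in the $\sigma$-compact family of sets having an isolated point, which is a $\sigma Z$-set by (Z).

Let $e:C\to[0,1]^\w$ be a map, and take disjoint non-empty open sets $W_k\subset U\setminus\{p\}$ converging to a point $p=p'\in U$. Choose arcs $J_k\subset W_{2k+1}$, points $p_k\in W_{2k}$, and embeddings $\alpha_{k,i}:[0,1]\to W_{2k}$ with $\alpha_{k,i}(0)=p_k$ whose diameters tend to $0$ as $i\to\infty$. Put
$$\psi_k(c)=\{p_k\}\cup\{\alpha_{k,i}(\max\{0,e_i(c)-2^{-k}\}):i\in\w\}.$$
If $e(c)\in\hat c_0$, all the $\psi_k(c)$ are finite and $\Psi_m(c,z)$ has exactly one accumulation point. Otherwise it accumulates at $p_k$ for all large $k$. So we have blocks, and Lemma~\ref{l:blocks} and Theorems~\ref{uniq} and~\ref{t:model} finish the proof.
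\end{proof}

We end the section with two examples on the role of the hypotheses.

\begin{example}\label{ex1}
Additivity cannot be omitted from Corollary~\ref{c:BM}. Take disjoint Cantor sets $E_n\subset[0,1]$ such that every open interval contains one of them. Let $\D(K)$ be the number of $n$ with $E_n\subset K$, and let $\Gamma=\{0,1\}$, $b=\infty$. This weak dimension function has $G_\delta$ sublevel sets and satisfies (BM). The set $\{\D=1\}$ splits into countably infinitely many non-empty relatively closed pieces, so it is not path-connected, by Sierpi\'nski's theorem. On the other hand, any two points of $\{0<\li\le1\}$ are joined within this set by the path that changes one coordinate after another.
\end{example}

\begin{example}
Finite invariance cannot be omitted from Theorem~\ref{main}. On $X=[0,1]$ let $\D(K)=\dim_HK$ if $\diam K<\frac12$, and $\D(K)=0$ otherwise. Since $\dim_H\cong\li$, conditions (1)--(3) hold for $\mu=\li$. But $\D$ is constant on a non-empty open set, and $\li$ is not.
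\end{example}

\section{Coanalytic systems of hyperspaces}

The proof of Theorem~\ref{t:su} rests on three lemmas.

\begin{lemma}\label{l:meager}
A hereditary meager family $\mathcal I\subset2^X$ lies in a $\sigma Z$-set.
\end{lemma}

\begin{proof}
Cover $\mathcal I$ by closed nowhere dense sets $\mathcal N_k$. For $\mathcal O$ in a countable base of $2^X$ let
$$\mathcal Y_{\mathcal O,k}=\{K\in2^X:\emptyset\ne2^K\cap\mathcal O\subset\mathcal N_k\}.$$
By the Baire theorem in the spaces $2^K$, these families cover $\mathcal I$. They are locally closed, because $K\mapsto2^K$ is continuous, and hence $\sigma$-compact. For open $V\subset X$, the set $2^V$ is open in $2^X$ and dense in $2^{\overline V}$, so $\overline V\notin\mathcal Y_{\mathcal O,k}$. Now apply (Z).
\end{proof}

\begin{lemma}\label{l:env}
Let $C$ be compact, $W\subset X$ open, $K\in2^W$, and let $\Phi\subset C\times K$ be a compact set with sections $\Phi(c)$. There is a map $\psi:C\to2^W$ such that each $\psi(c)$ is the union of $\Phi(c)$ and a countable set.
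\end{lemma}

\begin{proof}
Fix $n_0$ with $2^{-n_0}<\dist(K,X\setminus W)$ and finite $2^{-n}$-nets $F_n\subset K$ for $n\ge n_0$. Use the maximum metric on $C\times X$. For $y\in F_n$ take a map $\lambda_{n,y}:C\to[0,1]$ that equals $1$ where $\dist((c,y),\Phi)\le4\cdot2^{-n}$ and equals $0$ where this distance is at least $5\cdot2^{-n}$. For $y\in F_{n+1}$ let $\alpha_{n+1,y}$ be a geodesic to $y$ from a nearest point $y'\in F_n$. The triangle inequality gives $\lambda_{n,y'}=1$ on $\supp\lambda_{n+1,y}$. Put $\psi_{n_0}\equiv F_{n_0}$ and
$$\psi_{n+1}(c)=\psi_n(c)\cup\{\alpha_{n+1,y}(\lambda_{n+1,y}(c)):y\in F_{n+1},\ \lambda_{n+1,y}(c)>0\}.$$
If $\lambda_{n,y'}(c)=1$, then $y'\in\psi_n(c)$. Hence each $\psi_{n+1}$ is continuous and $2^{-n}$-close to $\psi_n$. The uniform limit $\psi(c)$ is the closure of the countable set $\bigcup_n\psi_n(c)$.

Every point of $\Phi(c)$ is within $2^{-n}$ of $\psi_n(c)$. Every point $x$ added at stage $n>n_0$ satisfies $\dist((c,x),\Phi)\le7\cdot2^{-n}$. Therefore $\psi(c)=\Phi(c)\cup\bigcup_n\psi_n(c)$.
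\end{proof}

The next lemma combines this with an argument of Kechris, Louveau and Woodin \cite{KLW}. We use their separation theorem \cite[21.22]{Ke}: if $G$ is analytic in a Polish space, $F$ is disjoint from $G$, and no $F_\sigma$-set contains $G$ and misses $F$, then there is a Cantor set $P\subset G\cup F$ in which $P\cap F$ is countable and dense.

\begin{lemma}\label{l:an}
Let $\D$ be a countably stable weak dimension function and $d\ge0$. Let $W\subset X$ be open, and let $K\in2^W$ be such that $\D_{\le d}(X)\cap2^K$ is meager in $2^K$. For every analytic subset $A$ of a compact space $C$ there is a map $\psi:C\to2^W$ such that $d<\D(\psi(c))\le\D(K)$ for $c\in A$, and $\psi(c)$ is countable for $c\notin A$.
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Let $G$ be a dense $G_\delta$-subset of $2^K$ on which $\D>d$, and let $F$ be the dense set of finite members of $2^K$. By the Baire theorem the separation theorem applies, and it gives a Cantor set $P$. Since $P\cap G$ is homeomorphic to $\w^\w$, there is a surjective map $\pi:P\cap G\to A$. Let $\Pi$ be the closure of its graph in $P\times C$, and consider the compact set
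$$\Phi=\{(c,x):x\in E\text{ for some }(E,c)\in\Pi\}\subset C\times K.$$
If $c\in A$, then $\Phi(c)$ contains a member of $G$. If $c\notin A$, then $(E,c)\in\Pi$ forces $E\in P\cap F$, so $\Phi(c)$ is countable. Apply Lemma~\ref{l:env} and countable stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:su}]
By Lemma~\ref{l:su}, $\D_\Gamma$ reduces to $\su_\Gamma$. Lemma~\ref{l:meager}, applied along a countable cofinal subset of $\Gamma$, shows that $\D_\Gamma=\emptyset$ outside a $\sigma Z$-set. We construct blocks in $U$ for $\la C,u_\Gamma\ra$, where $u=\su\circ e$.

Take disjoint non-empty open sets $W_n\subset U\setminus\{p\}$ converging to a point $p=p'\in U$, and arcs $J_n\subset W_{2n+1}$. List as $(d_n,t_n)$, each infinitely often, the pairs in $\Delta\times\IQ$ with $d_n<t_n<1$. By hypothesis (2) and Lemma~\ref{l:an} there are maps $\psi_n:C\to2^{W_{2n}}$ such that $d_n<\D(\psi_n(c))\le\inf\Gamma_{\ge t_n}$ if $u(c)>t_n$, and $\psi_n(c)$ is countable otherwise. By countable stability,
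$$\D(\Psi_m(c,z))=\sup_{n\ge m}\D(\psi_n(c)).$$
If $u(c)\le\gamma\in\Gamma$, every term is at most $\gamma$. If $u(c)>\gamma$, then $\gamma\le d_n<t_n<u(c)$ for some $n\ge m$, and that term exceeds $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ideal}]
The $\sigma$-ideal $\mathcal H$ is coanalytic and meager, which gives necessity. Conversely, let $\D$ equal $0$ on $\mathcal I$ and $1$ elsewhere, and let $\Gamma=\{0\}$. Hypothesis (2) of Theorem~\ref{t:su} holds with $K$ the closure of a small open set. Hence $(2^X,\mathcal I)$ is homeomorphic to $\su_{\{0\}}$, and the same is true of $(2^{[0,1]},\mathcal H)$.
\end{proof}

\section{Mean Value Theorems for fractal dimensions}\label{s:mean}

It remains to prove Theorem~\ref{t:frac}. Distances now refer to the given metric of the compact space $X$, and $b\in(0,\infty]$ is arbitrary. See \cite{Fr} for the elementary properties of the dimensions.

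For $k\in\w$ let $N_k(E)$ be the largest size of a subset of $E$ whose points are at mutual distances $\ge2^{-k}$. Define $N'_k(E)$ likewise with strict inequality. Then $N'_k\le N_k\le N'_{k+1}$. On $2^X$ the function $N_k$ is upper semicontinuous and $N'_k$ is lower semicontinuous. The box dimensions $\lb E$ and $\ub E$ are the lower and upper limits of $k^{-1}\log_2N_k(E)$. It follows that the sets $\{\lb>t\}$ and $\{\ub<t\}$ are $\sigma$-compact. Upper semicontinuity also gives, for fixed $k$ and $y\in K\in2^X$,
\begin{equation}\label{usc}
N_k(K\cup S)=N_k(K)\quad\text{for all compact $S$ close enough to $\{y\}$.}
\end{equation}

The packing dimension $\dim_PE$ is the infimum of $\sup_i\ub E_i$ over countable covers $\{E_i\}$ of $E$. The Assouad dimension $\dim_AE$ is the infimum of those $t>0$ for which $|F|(\sep F/\diam F)^t$ is bounded over finite $F\subset E$ with $|F|\ge2$. Here $\sep F$ is the least distance between distinct points of $F$. Each fixed bound defines a closed subset of $2^X$, so the sets $\{\dim_A<t\}$ are $\sigma$-compact. All four dimensions are weak dimension functions.

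Intermediate value theorems are known for the upper box dimension \cite{FWW}, the packing dimension \cite{JP} and, under a local hypothesis, the lower box dimension \cite{Iv}. We prove the particular forms that we need.

\begin{lemma}\label{l:mean}
Let $S$ be a convergent sequence with limit $p$.
\begin{enumerate}
\item If $p\in A\subset S$ and $\lb A<t<\lb S$, then $\lb K=t$ for some $K$ with $A\subset K\subset S$.
\item If $0<t<\ub S$, then $\ub K=t$ for some $K$ with $p\in K\subset S$.
\end{enumerate}
\end{lemma}

\begin{proof}
All subsets of $S$ containing $p$ are compact.

(1) Fix $k_0$ such that $N_k(S)\ge2^{kt}$ for $k\ge k_0$. By upper semicontinuity and Zorn's lemma, there is a minimal set $K$ between $A$ and $S$ that satisfies these inequalities. Then $\lb K\ge t$, so $K\setminus A$ is infinite. Suppose that $\lb K>t$. Then $N_k(K)\ge2^{kt}+1$ for all $k$ beyond some $k_1$, and the numbers $N_k(K)$, $k\le k_1$, are attained within one finite set. Deleting a point of $K\setminus A$ outside that set contradicts minimality.

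(2) Let $K\ni p$ be a maximal subset of $S$ with $N_k(K)\le2^{kt}$ for all $k$. Suppose that $\ub K<t$. Then $S\setminus K$ is infinite, and $N_k(K)+1\le2^{kt}$ for all but finitely many $k$. By \eqref{usc}, a point of $S\setminus K$ close to $p$ can be added to $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frac}]
Each model attains its maximum $b$ on a dense set. Together with \cite{CS} and monotonicity, this gives necessity. Now let $X$ be a non-degenerate Peano continuum with $\D(\overline U)=b$ for all non-empty open $U$. Fix positive numbers $b_n$ strictly increasing to $b$.

\smallskip
\emph{Lower box dimension.} Let $p\in U$, and let $V_n\subset U$ be closed balls shrinking to $p$. Choose $k_0<k_1<\cdots$ with $N_k(V_n)\ge2^{kb_n}$ for $k\ge k_n$. Choose finite sets $F_n\subset V_n$ with $N_k(F_n)=N_k(V_n)$ for $k<k_{n+1}$. The sequence $S=\{p\}\cup\bigcup_nF_n$ has $\lb S=b$. Repeated use of Lemma~\ref{l:mean}(1) gives an increasing family of sets $K_r$, $r\in\IQ\cap(0,b)$, with $p\in K_r\subset S$ and $\lb K_r=r$. By finite invariance it is a $[0,b)$-scale, and Theorem~\ref{t:li} applies.

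\smallskip
\emph{Upper box and Assouad dimensions.} We check the hypotheses of Theorem~\ref{t:ls}. Property (a) is standard. For $\ub$, property (b) is Lemma~\ref{l:mean}(2). For $\dim_A$ we use a theorem of Chen, Wu and Wu \cite[Theorem 1]{CWW}: a subset $E$ of a doubling metric space has subsets of every Assouad dimension in $[0,\dim_AE]$. Our space is doubling because $\dim_AX=b<\infty$, and a subset of a convergent sequence becomes compact when the limit is added.

For (c), choose the $W_n$ so that $0<\dist(w_{n+1},p)\le\frac12\dist(w_n,p)$ for all choices of $w_n\in W_n$. A subset $F$ of $\{p\}\cup\{w_n:n\in\w\}$ with $m\ge2$ points has $\sep F/\diam F\le2^{4-m}$. So this sequence has Assouad dimension $0$, and hence upper box dimension $0$.

\smallskip
\emph{Packing dimension.} We apply Theorem~\ref{t:su} with $\Gamma=[0,b)$. For $r>0$ call $K\in2^X$ \emph{$r$-rich} if all its non-empty relatively open subsets have upper box dimension at least $r$. By the Baire theorem, such a set has $\dim_PK\ge r$. Conversely, if $\dim_PK>r$, then removing from $K$ all relatively open subsets of packing dimension at most $r$ leaves an $r$-rich set.

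The sets that are not $r$-rich form the union of the locally closed families
$$\{K:K\cap V\ne\emptyset,\ N'_k(K\cap V)\le2^{kq}\text{ for all }k\ge m\},$$
where $V$ runs over a countable base, $q<r$ is rational and $m\in\w$. So the $r$-rich sets form a $G_\delta$-set. Now $\dim_PK>\gamma$ exactly when $K$ has an $r$-rich subset for some rational $r>\gamma$. Thus $\{\dim_P>\gamma\}$ is analytic, as shown by Mattila and Mauldin \cite{MM}.

If $K$ is $r$-rich, so are the closures of its non-empty relatively open subsets, and these are dense in $2^K$. Hence $\{\dim_P\le\gamma\}$ is meager in $2^K$ for $\gamma<r$. Since $X$ is $r$-rich for every $r<b$, hypothesis (1) of Theorem~\ref{t:su} holds. For hypothesis (2) it suffices, given $0<r<t<b$ and a non-empty open set $V$, to find an $r$-rich set $K\subset\overline V$ with $\ub K\le t$.

Let $y\in X$. Each ball $O(y,2^{-n})$ contains a finite set $F_n$ with $N_k(F_n)\ge2^{kb_n}$ for some $k\ge n$. So $y$ is the limit of a sequence of upper box dimension at least $b$. By Lemma~\ref{l:mean}(2), it is the limit of a sequence $S_y$ with $\ub S_y=r$.

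Starting from a singleton $K_0\subset V$, we build countable compact sets $K_0\subset K_1\subset\dots\subset V$ such that $\ub K_n\le r$ and $N_k(K_n)\le2^{kt}$ for all $k$. The set $K_{n+1}$ is the union of $K_n$ and a tail of $S_{y_n}$, for a point $y_n\in K_n$. Since $\ub(K_n\cup S_{y_n})<t$, the bound on $N_k$ holds for all large $k$, uniformly in the tail. By \eqref{usc}, it holds for the remaining $k$ if the tail is small enough. We arrange that every point of the countable set $\bigcup_nK_n$ occurs as some $y_n$. Then the closure $K$ of this set is $r$-rich, and $N'_k(K)\le2^{kt}$ for all $k$ by lower semicontinuity. Thus $\ub K\le t$, which completes the proof.
\end{proof}

\end{document}
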